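# Information theoretic approach to exact solitons of spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Shannon entropy $S$ and Fisher information $I$ of exact bright solitons of a spin-orbit coupled condensate, with coupling $\kappa$, Rabi frequency $\Omega$ and binding energy $\eta$. Earlier results rest on approximate profiles that become singular at $\kappa^2=\Omega$. Below this point we enclose the exact density between two explicit profiles, and prove that $S$ falls and $I$ rises strictly with $\kappa$ until $\Omega-\kappa^2$ is of order $\sqrt{\eta\Omega}$. For all $\kappa,\Omega,\eta$ we determine the entropies up to an absolute constant. The greatest compression attainable by spin-orbit coupling is of order $(1+\Omega/\eta)^{1/4}$. In the stripe phase we obtain all four position- and momentum-space measures in closed asymptotic form. At weak binding the Fisher information peaks at $\kappa^2\approx1.60\,\Omega$, where the cloud is spreading, so its large value does not signal concentration. Finally, some exact solitons violate the Fisher uncertainty relation.

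## I. Introduction

The global spread and the local variation of a probability density $\rho(x)$ are measured by its Shannon entropy [1] and Fisher information [2],

$$S_\rho=-\int\rho\ln\rho\,dx,\qquad I_\rho=\int\frac{\rho'^2}{\rho}\,dx. \tag{1}$$

The momentum density $\gamma(p)$ defines $S_\gamma$ and $I_\gamma$ in the same way. The entropies obey $S_\rho+S_\gamma\ge1+\ln\pi$ [3]. The companion relation

$$I_\rho I_\gamma\ge4 \tag{2}$$

is often used, although it is known to fail for some mixed states [4] and some complex wave functions [5].

Raman coupling of two hyperfine states produces spin-orbit coupling in a condensate [6]. The lower band has one minimum for $\kappa^2<\Omega$ (region 1) and two for $\kappa^2>\Omega$ (region 2). For attractive atoms, Achilleos et al. [7] found zero-momentum, plane-wave and stripe solitons by a multiscale expansion. Xu et al. [8] computed real-valued ground states, and Salasnich and Malomed [9] found numerically that the soliton width has a minimum at finite Rabi coupling. Bao and Cai [10] proved existence and limit theorems for trapped ground states.

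Sekh, Talukdar, Chatterjee and Khan [11] tabulated the measures (1) for the approximate profiles of Ref. [7]. They inferred that increasing $\kappa$ localizes the atoms in region 1 and delocalizes them in region 2. They read the large $I_\rho$ of the stripe soliton as strong concentration, and found Eq. (2) satisfied. Later studies use variational profiles in optical lattices [12] or phase-space distributions [13]. We know of no proof of these trends for solutions of the Gross-Pitaevskii equation (GPE) itself. Moreover, the profiles of Ref. [11] give $S_\rho\to-\infty$ at $\kappa^2=\Omega$, just where the effect is strongest.

Here we work with exact solutions. In Sec. II we estimate their density profiles in region 1, across the transition and in region 2. In Sec. III we deduce the information measures. Section IV contains concluding remarks.

## II. Density profiles

We take $\kappa,\Omega>0$ and omit the axial trap, as in the analytical part of Ref. [7]. Let $\Psi$ be the spinor normalized to unity, with $\rho=|\Psi|^2$ and $\gamma=|\hat\Psi|^2$. The stationary GPE is

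$$L\Psi=F\equiv g\left[\rho+\nu(\Psi^\dagger\sigma_z\Psi)\sigma_z\right]\Psi,\qquad L=\tfrac12p^2+\lambda+M,\qquad M=\kappa p\sigma_z+\Omega\sigma_x. \tag{3}$$

Here $p=-i\partial_x$, $g=N(1+\beta)/2$ and $\nu=(1-\beta)/(1+\beta)$. The scaled atom number is $N$, and $\beta$ is the ratio of inter- to intra-species attraction. We assume $0\le\beta\le3$.

The chemical potential $-\lambda$ lies a distance $\eta>0$ below the band; $\eta$ is called $\epsilon^2\omega_0$ in Refs. [7, 11]. Thus $\lambda=\eta+\Omega$ in region 1 and $\lambda=\eta+\kappa^2/2+\Omega^2/2\kappa^2$ in region 2. We write $G=L^{-1}$. The letter $C$ and the symbol $O(\cdot)$ involve only absolute constants.

By a *ground soliton* we mean a normalized minimizer of

$$J=\inf\frac{Q^2}{W},\qquad Q=\langle\Psi,L\Psi\rangle,\qquad W=\int w\,dx,\qquad w=\rho^2+\nu(\Psi^\dagger\sigma_z\Psi)^2. \tag{4}$$

Minimizers exist by a standard argument. A minimizing sequence with $W=1$ is bounded in $H^1$ and, after translations, has a nonzero weak limit. If the limit carries a share $a$ of $W$, the Brezis-Lieb splitting [14] gives $1\ge\sqrt a+\sqrt{1-a}$, so $a=1$. A minimizer solves Eq. (3) with $g=Q/W$, whence $J=g^2W$.

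Every state of least energy at fixed $N$ is a ground soliton. Indeed, it minimizes $Q-gW/2$ and gives equality in $Q^2/(2gW)\ge Q-gW/2$.

The trial function $G\Phi$ and Hölder's inequality give, for $\nu=0$,

$$J\le\|\Phi\|_{4/3}^4\big/\langle\Phi,G\Phi\rangle^2. \tag{5}$$

For other $\nu$ this holds with a factor 2, since $\rho^2/2\le w\le2\rho^2$.

With $D=\sqrt{\lambda^2-\Omega^2}$ we have

$$4\det L(p)=p^4+4(\lambda-\kappa^2)p^2+4D^2=[(p-k)^2+q^2]\,[(p+k)^2+\tilde q^2], \tag{6}$$

$$q=\operatorname{Re}\left[\sqrt{\lambda-\kappa^2+D}-\sqrt{\lambda-\kappa^2-D}\right]. \tag{7}$$

There are no real zeros, so solitons decay exponentially. Put $\tau=(\kappa^2-\Omega)/(\kappa\sqrt{2\eta})$. For $\tau\le-1$ we have $k=0$ and $\tilde q\ge q$. For $\tau>-1$ we have $\tilde q=q$ and $k^2+q^2=2D$, with $k>0$.

At fixed $\Omega$ and $\eta$, the rate $q$ rises with $\kappa$ from $\sqrt{2\eta}$ to

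$$q_*=[4\eta(\eta+2\Omega)]^{1/4} \tag{8}$$

at $\tau=-1$, and then falls back towards $\sqrt{2\eta}$. In region 1 this is immediate from Eq. (7). In region 2, with $e=(\kappa^2-\Omega^2/\kappa^2)/2$, one has $q^2=\eta-e+(e^2+2\eta\sqrt{e^2+\Omega^2}+\eta^2)^{1/2}$, which decreases in $e$.

### Region 1

We regard $\rho$ as a function of the accumulated mass $m=\int_{-\infty}^x\rho\,dx\in(0,1)$, as is done in statistics [15]. The profile $(h/4)\operatorname{sech}^2(hx/2)$ then becomes $h\,m(1-m)$. Without spin-orbit coupling, $h=g$.

*Let $1\le\beta\le3$ and $\tau<-1$. For every ground soliton, $\rho(m)$ is concave, has slopes $\pm2q$ at the ends, and satisfies*

$$\frac{g}{\Delta_+}\,m(1-m)\le\rho\le\frac{g}{\Delta_-}\,m(1-m), \tag{9}$$

*where*

$$\Delta_-=\frac{d}{\kappa^2+d},\qquad\Delta_+=1-\frac{\kappa^2}{\Omega}\Big(\frac d{d+\eta}\Big)^2,\qquad d=\sqrt{(\Omega-\kappa^2)^2-2\kappa^2\eta}.$$

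No small parameter is assumed. To prove this we factorize $L$, in the spirit of Amick and Toland's treatment of a scalar fourth-order equation [16]. With $z_{1,2}=\kappa^2\pm d$ and $(q_1,q_2)=(q,\tilde q)$,

$$2\kappa^2L=(M+z_1)(M+z_2),\qquad z_j=\lambda-\tfrac12q_j^2,\qquad z_j^2=\Omega^2-\kappa^2q_j^2.$$

Rotate the spin so that $\sigma_x\to-\sigma_x$ and $\sigma_z\to\sigma_y$. Then $T_j=(z_j-M)(p^2+q_j^2)^{-1}$ has the kernel

$$\frac{e^{-q_j|x|}}{2q_j}\begin{pmatrix}z_j&\Omega-\kappa q_j\operatorname{sgn}x\\ \Omega+\kappa q_j\operatorname{sgn}x&z_j\end{pmatrix},$$

and

$$G=2(p^2+\tilde q^2)^{-1}(1+2T_1),\qquad-(M+\kappa^2)G=T_1+T_2. \tag{10}$$

Since $z_1>|z_2|$ and $q<\tilde q$, the kernels of $T_1$, $G$ and $T_1+T_2$ have strictly positive entries.

For $\nu=0$, $\Phi=F$ gives equality in Eq. (5). Replacing the components of $F$ by their moduli would lower the right side unless $F$ has constant phase. We may therefore take both components of $F$ and of $\Psi=GF$ positive. For such a spinor $\Psi^\dagger\sigma_y\Psi=0$, so the term in $\nu$ drops out. Hence the ground solitons for $\nu<0$ coincide with those for $\nu=0$, and they solve Eq. (3) for every $\beta$.

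Write $\Psi=\sqrt\rho\,(\cos(\frac\pi4+\phi),\sin(\frac\pi4+\phi))$, $t=\phi'/\kappa$ and $c=\Omega\cos2\phi$. Equation (3) and its first integral give

$$\tfrac18\rho_m^2+\tfrac12\kappa^2t^2+\tfrac12g\rho=\lambda-c, \tag{11}$$

$$-\rho_{mm}=2g+4\kappa^2t(1-t)/\rho, \tag{12}$$

$$[\rho(1-t)]_m=-\frac{2\Omega}{\kappa}\sin2\phi,\qquad-[\rho(1-t)]_{mm}=\frac{4ct}{\rho}. \tag{13}$$

Subtraction yields

$$\mathcal L(\rho t)=2g,\qquad\mathcal L=-\partial_m^2+\frac{4[c-\kappa^2(1-t)]}{\rho^2}. \tag{14}$$

The square bracket equals $-\Psi\cdot(M+\kappa^2)\Psi/\rho$, which is positive by Eq. (10). As $\rho t$ vanishes at both ends, the maximum principle gives $t>0$. Then $\rho(1-t)$ is strictly concave and vanishes at the ends, so $t<1$. Thus $-\rho_{mm}>2g$.

Next we show that $c\ge z_1$. By Eq. (10), the scalar operator $\mathcal H=\frac12(p^2+\tilde q^2)-g\rho$ satisfies $\mathcal H\Psi=2T_1F$. It has a positive strict supersolution, so $\mathcal H^{-1}$ exists and preserves positivity. Each column of the kernel of $T_1$ has component ratio $r$ or $1/r$, with $r=(\Omega+\kappa q)/z_1$. The component ratio of $\Psi$ therefore lies in $[1/r,r]$. This says that $c\ge2\Omega/(r+1/r)=z_1$.

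At either end $\rho_m$ and $\phi$ have limits, by monotonicity and Eq. (11). So does $t$, and its limit is zero because $\phi$ is bounded. Equations (11) and (13) there read $c=\lambda-\rho_m^2/8$ and $c^2=\Omega^2-\kappa^2\rho_m^2/4$. Together with $c\ge z_1$ they force $|\rho_m|=2q$.

By Eq. (13), $\phi$ has opposite signs at the two ends. At its zero, Eq. (11) gives $g\rho+\rho_m^2/4\le2\eta$. Since $-\rho_{mm}>2g$, it follows that $g\rho\le2\eta$ everywhere. Consequently

$$\mathcal L\rho=2g+4[c-\kappa^2(1-t)^2]/\rho\ge2g(1+d/\eta),$$

and comparison with Eq. (14) gives $t\le t_0=\eta/(\eta+d)$.

Finally, by Eqs. (12) and (13), the second derivatives of $\rho-gm(1-m)$ and of $\rho(1-t)$ are negative and have the ratio $\kappa^2(1-t)/c$. This ratio lies between $\kappa^2(1-t_0)/\Omega$ and $\kappa^2/z_1$. Both functions vanish at the ends, so

$$\frac{\kappa^2(1-t_0)^2}{\Omega}\,\rho\le\rho-gm(1-m)\le\frac{\kappa^2}{z_1}\,\rho.$$

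This proves Eq. (9).

We now compare two couplings, however close. Put $\Delta=1-\kappa^2/\Omega$.

*Let $1\le\beta\le3$ and let $\epsilon_0$ be below a small absolute constant. Take two ground solitons with the same $\Omega$ and with $\kappa_1<\kappa_2<\sqrt\Omega$, both obeying $\eta\le\epsilon_0\Omega\Delta^2$. Then, for all $m$,*

$$\ln\frac{\rho_2(m)}{\rho_1(m)}=\big(\theta+O(\epsilon_0)\big)\ln\frac{\Delta_1}{\Delta_2}, \tag{15}$$

*with $\theta=\frac12$ if they have the same $\eta$, and $\theta=1$ if they have the same $g$.*

The hypothesis gives $\tau<-1$ and $\epsilon\equiv q^2/(\Omega\Delta)=O(\epsilon_0)$. It also makes $d/(\Omega\Delta)$ and $\Delta_\pm/\Delta$ equal to $1+O(\epsilon_0)$. Define

$$\varrho=\frac{\rho}{2q},\qquad u=\frac{2\Omega\Delta\,t}{g\rho},\qquad n=\frac{2q\Delta}{g},\qquad\Gamma=1+(1-\Delta)[(1-t)u-1].$$

By Eq. (9), $n=1+O(\epsilon_0)$. Equation (12), the end slopes, and Eq. (14) with $c$ eliminated by Eq. (11) become

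$$-\varrho_{mm}=\frac{2\Gamma}n,\qquad n=\int_0^1\Gamma\,dm,\qquad t=\frac{2\epsilon\Delta\varrho u}{n},\qquad(1+\epsilon\mathcal A)u=1+\epsilon fu. \tag{16}$$

Here $\mathcal A=-\varrho^2\partial_m^2-4\varrho\varrho_m\partial_m$ and

$$f=\tfrac52\varrho_m^2-\frac\eta{q^2}-\frac\varrho n\left[2\Delta+(1-\Delta)(6-5t)u\right].$$

The relations for $z_1$ give

$$\frac{2\eta}{q^2}=\Delta\left[1-\frac{(1-\Delta)^2\epsilon}{\big(1+\sqrt{1-\Delta(1-\Delta)\epsilon}\,\big)^2}\right]. \tag{17}$$

Since $\mathcal L\rho^2\ge4d-8q^2\ge2\Omega\Delta$, comparison with Eq. (14) gives $0<u\le2$. Hence $f=O(1)$.

In the variable $\xi=2qx$ we have $\mathcal A=-\partial_\xi^2-3\varrho_m\partial_\xi$, with $|\varrho_m|\le1$. The maximum principle gives $\|y\|_\infty\le\|(1+\epsilon\mathcal A)y\|_\infty$ for bounded $y$. Thus $u=1+O(\epsilon)$ and $\mathcal Au=O(1)$. Integration over unit intervals of $\xi$ then bounds $u_\xi$ and $u_{\xi\xi}$, and hence $\varrho u_m$ and $\varrho^2u_{mm}$.

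Let $\delta$ denote the difference between the two solitons at equal $m$. Put

$$X=\|\delta u\|_\infty+\|\delta\Gamma\|_\infty,\qquad Y=|\delta\ln q|+|\delta\ln\Delta|.$$

The first two of Eqs. (16) give $|\delta n|+|\delta\varrho_m|+|\delta\varrho|/\varrho_1\le CX$. It follows that

$$|(\delta\mathcal A)u_1|\le CX,\qquad|\delta f|\le C(X+Y),\qquad|\delta\epsilon|+|\delta t|\le C\epsilon_0(X+Y).$$

Subtract the two equations for $u$ and apply the maximum principle. This bounds $\delta u$, and then $\delta\Gamma$, by $C\epsilon_0(X+Y)$. For small $\epsilon_0$ we conclude that $X\le C\epsilon_0Y$.

Equation (17) at fixed $\eta$, or $n=2q\Delta/g$ at fixed $g$, now gives $\delta\ln q=-(\theta+O(\epsilon_0))\,\delta\ln\Delta$. The same holds for the logarithm of $-\rho_{mm}=4q\Gamma/n$. Two integrations prove Eq. (15).

### Across the transition

*For all $\kappa,\Omega,\eta>0$, every suitably centred ground soliton satisfies*

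$$Q\le C\eta,\qquad\rho\le Cq,\qquad\int(|p|-k)^2\gamma\,dp\le Cq^2,\qquad\|x^j\Psi\|_2\le Cq^{-j}\quad(j=1,2). \tag{18}$$

We first show that

$$q^j\|G^{(j)}(p)\|\le\frac{C}{\eta\,[1+(|p|-k)^2/q^2]},\qquad j=0,1,2. \tag{19}$$

We have $G=(\frac12p^2+\lambda-M)/\det L$, and the numerator has norm comparable to $p^2+\lambda$. Since $k^2+\tilde q^2\le4\lambda$, the ratio $(p^2+\lambda)/[(p+k)^2+\tilde q^2]$ for $p\ge0$ is at most $C$ times its value at $p=k$. Equation (6) and $\|G(k)\|\le1/\eta$ then give the case $j=0$. Each derivative costs at most $C/q$, because $\kappa^2,q^2\le2\lambda$ and all zeros of $\det L$ are at distance at least $q$ from the real axis.

Choose $p_0$ and a unit spinor $\chi$ with $\chi^\dagger G(p_0)\chi=1/\eta$. By Eq. (19) this expectation stays above $1/2\eta$ for $|p-p_0|\le q/C$. A smooth packet with momenta in that interval, inserted in Eq. (5), gives $J\le C\eta^2/q$.

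The Schwarz inequality in momentum space gives $\rho\le(Q/2\pi)\int\|G\|\,dp\le CqQ/\eta$. Hence $Q^2=JW\le C\eta Q$. The first three bounds of Eq. (18) follow, together with

$$g=J/Q\le C\eta/q,\qquad\|F\|_2\le C\eta,\qquad|F|^2\le C\eta gw.$$

For the spatial moments we use the second variation. Choose the origin so that $\int xw\,dx=0$, and put

$$\Phi=G(xF),\qquad A=\langle xF,\Phi\rangle,\qquad B=g\int x^2w\,dx.$$

Since $\langle F,\Phi\rangle=g\int xw\,dx=0$, minimality gives $A=Q[\Phi]\ge\frac g2W_2(\Phi,\Phi)$, where $W_2$ is half the Hessian of $W$.

The form $W_2$ is nonnegative. Indeed, $w$ is proportional to $a^4+b^4+2\beta a^2b^2$, with $a,b$ the moduli of the components. This function is increasing and convex, its Hessian determinant being at least $48(3-\beta)(1+\beta)a^2b^2$.

By homogeneity, $W_2(x\Psi,\Phi)=6A/g$ and $W_2(x\Psi,x\Psi)=6B/g$. The Schwarz inequality for $W_2$ therefore gives $A\le B/3$. On the other hand, $[x,[x,G]]=-G''$ gives

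$$2B-2A=-\langle F,G''F\rangle\le C\eta/q^2.$$

So $B\le C\eta/q^2$ and $\|xF\|_2\le C\eta/q$.

From $x\Psi=G(xF)+iG'F$ and Eq. (19) we obtain $\|x\Psi\|_2\le C/q$ and $x^2\rho\le C/q$. The last bound gives $\|x^2F\|_2\le C\eta/q^2$. One more commutation gives $\|x^2\Psi\|_2\le C/q^2$, completing Eq. (18).

### Region 2 and the stripe phase

Put $v=\Omega/\kappa^2$, $s=\sqrt{1-v^2}$ and $k_0=\kappa s$. In the original spin basis, the spinors at the band minima $\pm k_0$ are $\chi_\pm=\big(\sqrt{(1\mp s)/2},-\sqrt{(1\pm s)/2}\big)$. With a smooth partition of momentum space on the scale $k_0$, write

$$\Psi=\sqrt q\sum_\pm e^{\pm ik_0x}A_\pm(qx).$$

*Let $\tau\to+\infty$ at fixed $\beta$, with $v^2-2\nu s^2$ bounded away from zero. Along subsequences and up to translation,*

$$A_\pm(\xi)\to c_\pm\chi_\pm\operatorname{sech}\xi/\sqrt2 \tag{20}$$

*in $H^1$ and in $L^2(\xi^2d\xi)$. If $v^2>2\nu s^2$, then $|c_\pm|^2=\frac12$ (stripe soliton). If $v^2<2\nu s^2$, one of the $c_\pm$ vanishes (plane-wave soliton).*

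This selection rule is the attractive counterpart of that of Li, Pitaevskii and Stringari [17].

To prove Eq. (20), note that $qk=\kappa\sqrt{2\eta}$ and $k^2=k_0^2+q^2-2\eta$. Hence $q/k_0\le1/\tau$, $k-k_0=o(q)$ and $s^2q^2/2\eta\to1$. By Eq. (18), $A_\pm$ is bounded in $H^1$ and $\xi^2A_\pm$ is bounded in $L^2$. A subsequence therefore converges uniformly and in $L^2((1+\xi^2)d\xi)$. We may assume that $s$ converges too.

In region 2,

$$L=\eta+(M+\kappa^2)^2/2\kappa^2. \tag{21}$$

At $p=\pm k_0+qp'$, the eigenvalues of $L/\eta$ tend locally uniformly to $1+p'^2$ and $\infty$. The limits thus have the form $a_\pm\chi_\pm$. With $n=|a_+|^2+|a_-|^2$, lower semicontinuity and the Riemann-Lebesgue lemma give

$$\liminf\frac Q\eta\ge\int\big(|a_+'|^2+|a_-'|^2+n\big),\qquad\frac Wq\to\int\big[(1+\nu s^2)n^2+2(v^2-2\nu s^2)|a_+a_-|^2\big].$$

Lower-band trial packets attain both limits for any envelopes with compactly supported Fourier transforms. So $(a_+,a_-)$ minimizes the limiting quotient.

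Now $|a_+'|^2+|a_-'|^2\ge|(\sqrt n)'|^2$, with equality for $n>0$ only if $a_\pm/\sqrt n$ are constants. The quotient $(\int y'^2+y^2)^2/\int y^4$ is minimized only by multiples of translates of $\operatorname{sech}$ [18]. Maximizing the quartic term then fixes $|c_\pm|$ as stated.

Minimality also forces equality in the bound for $Q/\eta$. The contribution to $Q/\eta$ from large $|p'|$ is therefore uniformly small. By Eq. (19) this gives convergence in $H^1$.

## III. Shannon entropies and Fisher information

### Region 1

In the mass variable,

$$S_\rho=-\int_0^1\ln\rho\,dm,\qquad I_\rho=\int_0^1\rho_m^2\,dm.$$

A larger $\rho(m)$ has smaller entropy. Among concave profiles it also has larger Fisher information, because $I_2-I_1=-\int(\rho_2-\rho_1)(\rho_1+\rho_2)_{mm}\,dm$. Equation (9) therefore gives

$$2+\ln\frac{\Delta_-}g\le S_\rho\le2+\ln\frac{\Delta_+}g,\qquad\frac{g^2}{3\Delta_+^2}\le I_\rho\le\frac{g^2}{3\Delta_-^2}. \tag{22}$$

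Since $\Delta_+<1$, each of these solitons is strictly more localized than the uncoupled soliton with the same atom number.

The end slope $2q$ also lies between $g/\Delta_+$ and $g/\Delta_-$. With $\ell=\ln(\Delta_+/\Delta_-)$ we obtain bounds at given $\eta$:

$$|S_\rho-2+\ln2q|\le\ell,\qquad\left|\ln\frac{3I_\rho}{4q^2}\right|\le2\ell. \tag{23}$$

Table I evaluates these formulas for the parameters of Ref. [11]. The intervals are disjoint, so the ordering reported there holds for the exact solitons.

| $\kappa$ | $S_\rho$, Ref. [11] | exact $S_\rho$ lies in | $I_\rho$, Ref. [11] | exact $I_\rho$ lies in |
|---|---|---|---|---|
| 2 | 1.4049 | [1.404, 1.406] | 1.0958 | [1.095, 1.097] |
| 4 | 1.3620 | [1.361, 1.363] | 1.1940 | [1.192, 1.196] |
| 6 | 1.2812 | [1.278, 1.284] | 1.4035 | [1.396, 1.411] |
| 8 | 1.1403 | [1.131, 1.149] | 1.8605 | [1.830, 1.894] |
| 10 | 0.8691 | [0.823, 0.909] | 3.2000 | [2.955, 3.503] |

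*Table I. The bounds (23) for $\Omega=150$ and $\eta=0.4$, rounded outwards.*

Equation (15) gives more:

$$S_{\rho,2}-S_{\rho,1}=-\big(\theta+O(\epsilon_0)\big)\ln\frac{\Delta_1}{\Delta_2},\qquad\ln\frac{I_{\rho,2}}{I_{\rho,1}}=\big(2\theta+O(\epsilon_0)\big)\ln\frac{\Delta_1}{\Delta_2}. \tag{24}$$

*Thus $S_\rho$ strictly decreases and $I_\rho$ strictly increases with $\kappa$ throughout $\Omega-\kappa^2\ge C\sqrt{\eta\Omega}$, at fixed binding energy or at fixed atom number.*

For $\beta=1$ the multiscale value of $I_\rho$ is in fact an upper bound, for every $\eta$ and in all of region 1:

$$I_\rho\le\frac{8\eta}{3\Delta}. \tag{25}$$

To see this, let $f_1,f_2$ be the components of $\Psi$ with $\sigma_x=-1,+1$. Then $Q=T+\eta+P+Z$, where

$$T=\tfrac12\|\Psi'\|_2^2,\qquad P=2\kappa\operatorname{Re}\langle f_2,pf_1\rangle,\qquad Z=2\Omega\|f_2\|_2^2.$$

The trial spinor $(f_2,0)$ in Eq. (4) and the relation $J=g^2W$ give

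$$\tfrac12\|f_2'\|_2^2+\eta\|f_2\|_2^2\ge\sqrt J\,\|f_2\|_4^2\ge g\int\rho|f_2|^2\,dx.$$

Pairing the second component of Eq. (3) with $f_2$ then gives $Z\le-P/2$. Since $P^2/4\le(1-\Delta)TZ$, we get $-P\le2(1-\Delta)T$. Stationarity under dilation reads $Q=2(2T+P)$, so $\eta=3T+P-Z\ge3\Delta T$. As $I_\rho\le8T$, Eq. (25) follows. By Eq. (23) it is sharp as $\eta\to0$.

### Across the transition

*For all $\kappa,\Omega,\eta>0$ and every ground soliton,*

$$|S_\rho+\ln q|\le C,\qquad|S_\gamma-\ln q|\le C,\qquad C^{-1}\le q^2I_\gamma\le C,\qquad C^{-1}q^2\le I_\rho\le C(q^2+k^2). \tag{26}$$

The lower bounds on the entropies follow from $\rho\le Cq$ and $\gamma\le\|x\Psi\|_2\le C/q$. The upper bounds follow from the moments in Eq. (18), since a Gaussian maximizes entropy at given variance and the sign of $p$ adds at most $\ln2$.

For the Fisher informations we use $I_\gamma\le4\|x\Psi\|_2^2$ and $I_\rho\le4\|p\Psi\|_2^2$. The lower bounds follow from $I_\rho\ge4\sup\rho^2\ge4e^{-2S_\rho}$ and its analogue for $\gamma$.

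The divergence at $\kappa^2=\Omega$ is therefore an artefact of the multiscale profiles. By Eq. (8),

$$\inf_\kappa S_\rho=-\tfrac14\ln[\eta(\eta+\Omega)]+O(1). \tag{27}$$

At fixed $\eta$, spin-orbit coupling can shrink the length $e^{S_\rho}$ by a factor of order $(1+\Omega/\eta)^{1/4}$, and by no more. This order is reached at $\kappa^2=\Omega$, where $q^2=\eta+D\ge q_*^2/2$.

### Region 2 and the stripe phase

*In the stripe case of Eq. (20),*

$$S_\rho=2-\ln2q-\Big[1-s+\ln\frac{1+s}2\Big]+o(1),\qquad S_\gamma=2+\ln\frac{2q}\pi+o(1), \tag{28}$$

$$I_\rho=4k_0^2\,[1-s+o(1)],\qquad I_\gamma=\frac{\pi^2}{3q^2}\,[1+o(1)]. \tag{29}$$

*In the plane-wave case the square bracket in $S_\rho$ is absent, $S_\gamma$ is smaller by $\ln2$, $I_\gamma$ is unchanged and $I_\rho=o(k_0^2)$.*

Entropy is uniformly continuous in $L^1$ on densities with bounded supremum and second moment. On bounded intervals this is clear, and the tails are controlled by $|\rho\ln\rho|\le C\rho^{3/4}$ and Hölder's inequality.

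By Eq. (20), the rescaled stripe density is $L^1$-close to $\frac12\operatorname{sech}^2\xi\,(1+v\cos\vartheta)$, where $\vartheta=2k_0\xi/q+\text{const}$. The envelope has entropy $2-\ln2$. The averages over the fast phase are

$$\overline{(1+v\cos\vartheta)\ln(1+v\cos\vartheta)}=1-s+\ln\frac{1+s}2,\qquad\overline{\left(\frac{v^2\sin^2\vartheta}{1+v\cos\vartheta}\right)}=1-s.$$

The first gives $S_\rho$ and the second gives $I_\rho$. The passage to the limit in $I_\rho$ is allowed because its integrand is continuous in $(\Psi,\Psi')$ for $\Psi\ne0$ and is at most $4|\Psi'|^2$.

In momentum space each peak converges in $H^1$ to an amplitude with normalized density $\frac\pi4\operatorname{sech}^2(\pi p'/2)$. This density has entropy $2-\ln\pi$ and Fisher information $\pi^2/3$. Fisher information is continuous under $H^1$ convergence of amplitudes, and two equal separated peaks add $\ln2$ to the entropy. This proves Eqs. (28) and (29). The plane-wave case follows with one peak and no fringes.

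Now let $1\le\beta\le3$ and $\eta\to0$ at fixed $\Omega$. *Uniformly in $\kappa$, $I_\rho$ tends to zero for $\kappa^2\le\Omega$, and for $\kappa^2>\Omega$ to*

$$I_*=4\Omega s^2\sqrt{\frac{1-s}{1+s}}. \tag{30}$$

It suffices to check sequences along which $\kappa$ has a limit. If the limit lies in $(\sqrt\Omega,\infty)$, use Eq. (29). If it is at most $\sqrt\Omega$, use Eq. (26) and $q^2+k^2\le2D\to0$. For $\kappa\to\infty$, positivity of the square in Eq. (21), with $\Omega$ doubled, gives $L\ge\frac14(p+\kappa\sigma_z)^2-\Omega^2/2\kappa^2$. Hence

$$I_\rho\le4\|(p+\kappa\sigma_z)\Psi\|_2^2\le C\eta+8\Omega^2/\kappa^2\to0.$$

The function $I_*$ has a single maximum, where $2s^2+s=2$:

$$\kappa^2=\Omega\Big(\frac8{\sqrt{17}-1}\Big)^{1/2}\approx1.600\,\Omega,\qquad I_*\approx0.856\,\Omega. \tag{31}$$

Meanwhile Eq. (28) gives $S_\rho+\frac12\ln8\eta\to1+s+\ln[2s/(1+s)]$, which strictly increases with $\kappa$. This establishes the delocalization reported in Ref. [11] in the weak-binding limit.

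It also shows that $S_\rho$ and $I_\rho$ *rise together* for $\Omega<\kappa^2<1.6\,\Omega$. Moreover, $I_\rho$ stays of order $\Omega$ while $S_\rho\to\infty$ and the peak density tends to zero. The large Fisher information of the stripe soliton thus measures its fringes and does not imply a concentrated cloud.

Finally we test Eq. (2). Take $1\le\beta\le3$, fix $\pi\kappa/\sqrt{2\eta}=a=\ln(2+\sqrt3)$, and let $\Omega\to0$. By Eq. (18) and convergence of the minimum in Eq. (4), ground solitons converge along subsequences in $H^1\cap L^2(x^2dx)$ to a minimizer for $\Omega=0$. By the argument used for Eq. (20), this is

$$e^{-i\kappa x\sigma_z}\chi\,\sqrt{q/2}\,\operatorname{sech}qx,\qquad q=\sqrt{2\eta},$$

with $\chi$ a constant unit spinor.

Its components have equal moduli. For $\nu<0$ the quartic term forces this. For $\nu=0$, comparison with trial states of the same form to first order in $\Omega$ shows that the limit minimizes $\langle\sigma_x\rangle=2\operatorname{Re}(\bar\chi_1\chi_2)\int\rho\cos2\kappa x\,dx$, and the integral is positive.

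Thus $I_\rho\to4q^2/3$. The variable $y=\pi p/q$ has limiting density $f=(2\zeta-3)/2\zeta^2$, with $\zeta=2+\cosh y$. One finds

$$\frac{f_y^2}{f}=-\frac{18}{\zeta^4}+\frac{24}{\zeta^3}-\frac8{\zeta^2}+\frac4{3\zeta}-\frac1{3(\cosh y+\frac12)}.$$

The integrals $K_j=\int\zeta^{-j}dy$ follow by differentiating $\int dy/(\cosh y+\cosh a)=2a/\sinh a$:

$$K_1=\frac{2a}{\sqrt3},\qquad K_2=\tfrac23(K_1-1),\qquad K_3=\tfrac12K_1-\tfrac23,\qquad K_4=\frac{11K_1-16}{27}.$$

Also $\int dy/(\cosh y+\frac12)=4\pi/(3\sqrt3)$. Therefore

$$I_\rho I_\gamma\to\frac{16\pi^2}{9\sqrt3}\Big[\ln(2+\sqrt3)-\frac\pi3\Big]\approx2.73. \tag{32}$$

*For all sufficiently small $\Omega>0$, these ground solitons violate Eq. (2).*

## IV. Conclusion

We have obtained the information measures of spin-orbit coupled solitons directly from the GPE. The localization inferred in Ref. [11] for region 1 is now a strict monotonicity statement with explicit enclosures, Eqs. (22)–(24). The decay rate (7) fixes both entropies up to a constant at all couplings and binding energies. This replaces the divergence at the transition by the quarter-power law (27).

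Two earlier conclusions need revision. The Fisher information of the stripe phase does not measure concentration, and the Fisher uncertainty relation does not hold for all of these solitons.

The results are at mean-field level and without an axial trap. The statements (9) and (15) concern ground solitons for $1\le\beta\le3$. For $\beta<1$ the same profiles are exact solutions, but we have not shown that they minimize Eq. (4). The constant $C$ and the threshold for $\epsilon_0$ have not been evaluated, and the trend in region 2 is established only asymptotically. The exact position of the entropy minimum remains open.
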